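\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Single spin flips suffice to simulate Fermi-Hubbard models\\ with Kramers symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

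\begin{abstract}
Rayudu, Takahashi, Parekh and Zhao recently showed that partition functions of attractive fermionic Hamiltonians with Kramers symmetry can be approximated in classical polynomial time. Their proof builds a worm Markov chain on the minors of a Green's function matrix and invokes a mixing theorem of Chen and Liu for products of log-concave measures. We give a short, self-contained proof of the same theorem. The algorithm is ordinary determinant quantum Monte Carlo with single spin flips, except that the weight $\det M$ is regularized to $\sqrt{\det(\eta^2\I+MM^\dagger)}$ with $\eta$ inverse polynomially small. Its spectral gap follows from one sum-of-squares identity on the hypercube. The proof uses no worms, no log-concave polynomials and no outside theorem on spectral gaps.
\end{abstract}

\tableofcontents

\section{Introduction}

Determinant quantum Monte Carlo~\cite{BSS81,Hirsch83} is a standard numerical method for interacting lattice fermions. It decouples the interactions with auxiliary spins $s$, integrates out the fermions to obtain a weight $\det M_s$, and samples the spins by flipping them one at a time. For attractive interactions with Kramers time-reversal symmetry the weights are nonnegative~\cite{WZ05}. Nonnegativity, however, says nothing about how long the sampler must run.

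Rayudu, Takahashi, Parekh and Zhao~\cite{RTPZ26} recently proved that this family of Hamiltonians can be simulated in polynomial time. It includes the attractive Hubbard model on any graph and, after a particle-hole transformation, the half-filled repulsive model on any bipartite graph, both with real hopping. Their algorithm departs from determinant quantum Monte Carlo: it expands in the interaction, enlarges the configuration space by defects, and runs a worm chain there. The mixing analysis rests on log-concave polynomials and on the spectral curvature theorem of Chen and Liu~\cite{CL26}.

We show that a small change to the traditional algorithm gives the same result with a much shorter proof.

\begin{theorem*}[Informal]
Take any attractive Hamiltonian with Kramers symmetry, and replace the weight $\det M_s$ of determinant quantum Monte Carlo by $\sqrt{\det(\eta^2\I+M_sM_s^\dagger)}$. For an inverse polynomially small $\eta$, the partition function barely changes and single spin flips mix in polynomial time. Hence the partition function can be estimated to relative error $\varepsilon$ in polynomial time.
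\end{theorem*}

The reason is that each spin chooses one of two positive semidefinite summands of $M_sM_s^\dagger$. Including \emph{both} summands attaches a natural weight to each edge of the hypercube, and doing so for two spins attaches a weight to each square. A $2\times2$ determinant formula relates these weights, and the spectral gap can be read off from it.

\subsection{Main results}

We work on the Fock space of $2N$ modes, with annihilation operators $\ba=(a_1,\dots,a_{2N})^\T$. For a unit vector $v\in\C^{2N}$, the operator $n(v)\coloneqq\ba^\dagger vv^\dagger\ba$ is the projector onto the states in which $v$ is occupied. A map $\Theta$ is \emph{antiunitary} if it is conjugate-linear and $\langle\Theta u,\Theta v\rangle=\langle v,u\rangle$ for all $u,v$.

\begin{definition}[Attractive Kramers class~\cite{RTPZ26}]\label{def:class}
Let $\Theta$ be antiunitary on $\C^{2N}$ with $\Theta^2=-\I$. Take a Hermitian matrix $h$ that commutes with $\Theta$, unit vectors $v_1,\dots,v_r$, and couplings $U_1,\dots,U_r\ge0$. The \emph{attractive Kramers class} consists of all Hamiltonians
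\begin{align}
H=H_0+\sum_{i=1}^rV_i,\qquad H_0\coloneqq\ba^\dagger h\ba,\qquad V_i\coloneqq-U_i\,n(v_i)\,n(\Theta v_i).
\end{align}
\end{definition}

The input lists $h$, $U_i$, $v_i$ and $\Theta v_i$. Put $\Lambda\coloneqq\|h\|_1+\sum_iU_i$, where $\|\cdot\|_1$ is the trace norm, so that $\|H_0\|+\sum_i\|V_i\|\le\Lambda$. For $\beta>0$, write $\cZ\coloneqq\Tr e^{-\beta H}$ and $F_\beta\coloneqq-\beta^{-1}\log\cZ$, and let $E_0$ be the ground energy. We reprove the two main statements of~\cite{RTPZ26} in full.

\begin{theorem}[Partition function]\label{thm:Z}
Given $H$ in the attractive Kramers class, $\beta>0$ and $\varepsilon>0$, a classical randomized algorithm running in time $\poly(N,r,\beta,\Lambda,1/\varepsilon)$ returns a number $\hat\cZ$ such that $|\hat\cZ-\cZ|\le\varepsilon\cZ$ with probability at least $3/4$.
\end{theorem}

\begin{corollary}[Free energy and ground energy]\label{cor:energy}
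With probability at least $3/4$, one can approximate $F_\beta$ within $\pm\varepsilon$ in time $\poly(N,r,\beta,\Lambda,1/\varepsilon)$, and $E_0$ within $\pm\varepsilon$ in time $\poly(N,r,\Lambda,1/\varepsilon)$.
\end{corollary}

\subsection{Related work}

\paragraph{Polynomial-time algorithms for attractive fermions.}
The closest work is~\cite{RTPZ26}, to which Theorem~\ref{thm:Z} is due. We also take from it the idea that a weak pairing field can speed up mixing at little cost in accuracy, which echoes the small magnetic field of Jerrum and Sinclair~\cite{JS93}. Concurrently with~\cite{RTPZ26}, Yang et al.~\cite{YZS26} treated ground energies of an overlapping class, with explicit exponents, and of a common extension of the two classes. Both papers expand in the interaction and then apply results of Chen and Liu~\cite{CL26}. Those results belong to the recent progress on counting common bases of two matroids~\cite{CL26,OpenAI26}, which builds on log-concave polynomials~\cite{ALOV24}.

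\paragraph{Pairing sources in lattice simulations.}
Our regularized weight is not new. It is the Pfaffian obtained by adding a diquark source in two-color lattice QCD~\cite{KSHM01}, and Chen and Kaplan~\cite{CK04} used it for nonrelativistic fermions with attractive interactions. Lemma~\ref{lem:trace} is that computation in our notation. The auxiliary spins are a linear variant of Hirsch's~\cite{Hirsch83}, and $M_s$ is the usual space-time fermion matrix~\cite{BSS81}.

\paragraph{The Bochner method.}
Bounding a spectral gap by comparing $\|Lf\|^2$ with $\langle f,Lf\rangle$ goes back to Bochner and to Bakry and \'Emery~\cite{BE85}. Boudou, Caputo, Dai Pra and Posta~\cite{BCDP06} developed the discrete version, including the averaging over squares that we use. Positive definite interactions were exploited in this framework in~\cite{KKO13,GJM26}, and Chen and Liu prove their Poincar\'e inequality by the same method. What we add is a choice of measure and flip rates for which the method applies directly on the hypercube, together with the observation that regularized determinant quantum Monte Carlo has this form. We are not aware of an earlier statement of Proposition~\ref{prop:gap}.

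\subsection{Discussion}

The simplification comes from where the pairing field is placed. In~\cite{RTPZ26} it is expanded, so each of its terms becomes a defect that the chain must track. That route needs a Green's function matrix and its nonprincipal minors, a quaternionic minor-summation identity, log-concavity, the theorem of Chen and Liu, and a bound on the probability of having no defects. But the field is quadratic, so it can be integrated out exactly along with $H_0$. The state space is then a hypercube on which all weights are positive and no sample is discarded. One norm estimate controls both the field and the Trotter error, and one parameter serves both to regularize and to anneal.

We use only textbook facts from elsewhere: the coherent-state trace formula with the Gaussian Grassmann integral, H\"older's and Hoeffding's inequalities, and the mixing bound implied by a spectral gap. We have not optimized the running time, and we make no claim about the unregularized chain at $\eta=0$.

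\section{Technical overview}

\subsection{The quantum Monte Carlo algorithm}

Trotterization with $K$ auxiliary spins $s\in\{\pm1\}^K$ produces a fermion matrix $M_s$ of size $2d\times2d$ and norm at most $3$, where $d=NK$. For $x>0$, define
\begin{align}\label{eq:Phi}
\Phi(x)\coloneqq2^{-K}\sum_s\sqrt{\det\bigl(x\I+M_sM_s^\dagger\bigr)},\qquad \pi_x(s)\propto\sqrt{\det\bigl(x\I+M_sM_s^\dagger\bigr)}.
\end{align}
The value $\Phi(\eta^2)$ is exactly a Trotterized partition function with a pairing field of strength $\eta$, so it is close to $\cZ$ for small $\eta$. For large $x$, we have $\Phi(x)\approx x^d$. Samples from $\pi_x$ at intermediate values of $x$ let us pass from one regime to the other.

\subsection{Establishing fast mixing}

We can write $x\I+M_sM_s^\dagger=A_0+\sum_kX_k(s_k)$, with $A_0\succeq x\I$ and each $X_k(\pm1)$ positive semidefinite of rank at most two. Let $c_k(s)$ be the factor by which the weight of $s$ grows when we add the unused summand $X_k(-s_k)$, and flip spin $k$ at rate $c_k(s)$. These rates are reversible for $\pi_x$ and lie in $[1,1+9/x]$. If two unused summands are added, the weight grows by $c_jc_k$ minus an entry of a Gram matrix. This turns the square of the generator into a sum of squares and gives a spectral gap of at least $2$, for any number of spins.

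\section{Kramers symmetry and quaternionic matrices}\label{sec:kramers}

Let $\Theta$ be an antiunitary operator with $\Theta^2=-\I$ on a finite-dimensional space. A matrix is \emph{quaternionic} if it commutes with $\Theta$. This property is preserved by real linear combinations, products and adjoints, and therefore by real functions of Hermitian matrices.

Every vector $b$ is orthogonal to $\Theta b$, because $\langle b,\Theta b\rangle=\langle\Theta^2b,\Theta b\rangle=-\langle b,\Theta b\rangle$. Hence
\begin{align}
X(b)\coloneqq bb^\dagger+(\Theta b)(\Theta b)^\dagger
\end{align}
is $\|b\|^2$ times an orthogonal projector of rank two. It is quaternionic, and $QX(b)Q^\dagger=X(Qb)$ for every quaternionic $Q$. For positive definite $A$, write $W(A)\coloneqq\sqrt{\det A}$.

\begin{lemma}[Adding one or two summands]\label{lem:update}
Let $A$ be quaternionic and positive definite. For vectors $b,b'$, put $Y\coloneqq X(A^{-1/2}b)$, $Y'\coloneqq X(A^{-1/2}b')$, $c\coloneqq1+b^\dagger A^{-1}b$ and $c'\coloneqq1+b'^\dagger A^{-1}b'$. Then $\frac12\Tr Y^2=(c-1)^2$, and
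\begin{align}
\frac{W(A+X(b))}{W(A)}=c,\qquad \frac{W(A+X(b)+X(b'))}{W(A)}=cc'-\frac12\Tr(YY').
\end{align}
\end{lemma}

\begin{proof}
Multiplying on both sides by $A^{-1/2}$ reduces every claim to the case $A=\I$. Then $Y=X(b)$ has the eigenvalue $c-1$ twice and is zero otherwise, which gives the first two claims. Now apply the formula for one summand to the matrix $\I+Y$, whose inverse is $\I-Y/c$:
\[
W(\I+Y+Y')=c\,\bigl(1+b'^\dagger(\I-Y/c)\,b'\bigr)=cc'-b'^\dagger Yb'.
\]
Since $Y$ commutes with $\Theta$, we have $(\Theta b')^\dagger Y(\Theta b')=b'^\dagger Yb'$, so $b'^\dagger Yb'=\frac12\Tr(YY')$.
\end{proof}

\section{Fermionic quantum Monte Carlo}\label{sec:qmc}

This section proves Theorem~\ref{thm:Z}, with the spectral gap deferred to Section~\ref{sec:mixing}. We may assume $\varepsilon\le1$ and, by adding a zero interaction, $r\ge1$. Fix
\begin{align}\label{eq:parameters}
m\coloneqq\left\lceil\frac{64(1+\beta\Lambda)^2}{\varepsilon}\right\rceil,\qquad \delta\coloneqq\frac\beta m,\qquad K\coloneqq rm,\qquad d\coloneqq NK,\qquad \eta\coloneqq\frac{\varepsilon}{64d}.
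\end{align}
The number $\theta\coloneqq rN\eta=\varepsilon/(64m)$ then satisfies $\delta\Lambda\le\sqrt\theta\le1/64$.

\subsection{Trotterization with a pairing field}

Write $\Theta v=J\bar v$, where $J$ is unitary. The condition $\Theta^2=-\I$ reads $J\bar J=-\I$, so $J^\T=-J$. Define the pairing operator by
\begin{align}
\Delta^\dagger\coloneqq\frac12\sum_{p,q}J_{pq}\,a_p^\dagger a_q^\dagger,\qquad\text{so that}\qquad\Delta=\frac12\sum_{p,q}(J^{-1})_{pq}\,a_pa_q.
\end{align}
Each of the $2N$ rows of $J$ is a unit vector, so $\|\Delta\|\le N$. Our Trotter step is
\begin{align}
T\coloneqq\prod_{i=1}^r\Bigl(e^{\eta\Delta^\dagger}\,e^{-\delta H_0/r}\,(\I-\delta V_i)\,e^{\eta\Delta}\Bigr),
\end{align}
where operator products are ordered from left to right.

\begin{lemma}\label{lem:trotter}
We have $|\Tr T^m-\cZ|\le\varepsilon\cZ/4$.
\end{lemma}

\begin{proof}
Write $e^{\delta H}T=\I+R$ and expand every factor on the left as a power series in its argument. The arguments have total norm at most $y\coloneqq2\delta\Lambda+2\theta\le1$. At first order the Hamiltonian terms cancel, leaving $r\eta(\Delta+\Delta^\dagger)$. The higher orders have total norm at most $e^y-1-y\le y^2\le6\theta$. Therefore $\|R\|\le8\theta=\varepsilon/(8m)$.

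Now expand $T^m=(e^{-\delta H}+e^{-\delta H}R)^m$. H\"older's inequality for Schatten norms states that $|\Tr(O_1\cdots O_m)|\le\prod_j\|O_j\|_m$. Since $\|e^{-\delta H}\|_m^m=\cZ$, a term with $j$ copies of $R$ has trace at most $\cZ\|R\|^j$ in absolute value. So $|\Tr T^m-\cZ|\le\cZ\bigl((1+\|R\|)^m-1\bigr)\le\cZ(e^{\varepsilon/8}-1)\le\varepsilon\cZ/4$.
\end{proof}

\subsection{The regularized determinant}

For a $2N\times2N$ matrix $B$, let $\Gamma(B)$ be the operator on Fock space that applies $B$ to every particle. The map $\Gamma$ is multiplicative, $\Gamma(e^{th})=e^{tH_0}$, and $\Gamma(\I+\alpha vv^\dagger)=\I+\alpha\,n(v)$ for unit vectors $v$.

For $k\in[K]$, let $i=i(k)\in[r]$ be congruent to $k$ modulo $r$. For $\sigma=\pm1$, define
\begin{align}\label{eq:B}
B_k(\sigma)\coloneqq e^{-\delta h/r}\bigl(\I+\sigma\sqrt{\delta U_i}\,X(v_i)\bigr).
\end{align}
This matrix is quaternionic and has norm at most $e^{1/64}\cdot\frac98\le2$. Because $v_i\perp\Theta v_i$,
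\[
\Gamma(B_k(\sigma))=e^{-\delta H_0/r}\bigl(\I+\sigma\sqrt{\delta U_i}\,n(v_i)\bigr)\bigl(\I+\sigma\sqrt{\delta U_i}\,n(\Theta v_i)\bigr),
\]
whose average over $\sigma$ is $e^{-\delta H_0/r}(\I-\delta V_i)$. Taking an independent spin for each $k$ gives
\begin{align}\label{eq:HS}
\Tr T^m=2^{-K}\sum_{s\in\{\pm1\}^K}\Tr\prod_{k=1}^K\Bigl(e^{\eta\Delta^\dagger}\,\Gamma(B_k(s_k))\,e^{\eta\Delta}\Bigr).
\end{align}

To evaluate these traces, we pass to the space $(\C^{2N})^K=\C^{2d}$, on which $\Theta$ acts block by block. The \emph{fermion matrix} $M$ of a sequence $B_1,\dots,B_K$ is given by
\begin{align}\label{eq:M}
(M\psi)_k\coloneqq\psi_k-B_k\psi_{k+1}\quad(k\in[K]),\qquad\text{where}\quad\psi_{K+1}\coloneqq-\psi_1.
\end{align}
It is quaternionic if all the $B_k$ are.

\begin{lemma}\label{lem:trace}
For quaternionic $B_1,\dots,B_K$ and $\eta>0$,
\begin{align}\label{eq:trace}
\Tr\prod_{k=1}^K\Bigl(e^{\eta\Delta^\dagger}\,\Gamma(B_k)\,e^{\eta\Delta}\Bigr)=W\bigl(\eta^2\I+MM^\dagger\bigr).
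\end{align}
\end{lemma}

\begin{proof}
We recall two standard formulas~\cite{Berezin66,NO88}. Let $\bar\psi_k$ and $\psi_k$ be vectors of $2N$ Grassmann variables, with $\psi_{K+1}=-\psi_1$. For even polynomials $f$ and $g$, the coherent-state kernel of $f(\ba^\dagger)\Gamma(B)g(\ba)$ is $f(\bar\psi)e^{\bar\psi^\T B\psi}g(\psi)$, and the coherent-state trace formula reads
\[
\Tr\prod_{k=1}^Kf(\ba^\dagger)\,\Gamma(B_k)\,g(\ba)=\int d\bar\psi\,d\psi\,\prod_{k=1}^Kf(\bar\psi_k)\,e^{-\bar\psi_k^\T\psi_k+\bar\psi_k^\T B_k\psi_{k+1}}\,g(\psi_{k+1}).
\]
Second, for an antisymmetric matrix $\Omega$, the square of $\int d\chi\,e^{\chi^\T\Omega\chi/2}$ is $\det\Omega$.

Put $\bJ\coloneqq\I_K\otimes J$ and $\chi\coloneqq(\bar\psi,\psi)$. For the trace in~\eqref{eq:trace}, the integrand is the exponential of
\[
\frac\eta2\,\bar\psi^\T\bJ\bar\psi-\bar\psi^\T M\psi+\frac\eta2\,\psi^\T\bJ^{-1}\psi=\frac12\chi^\T\Omega\chi,\qquad\Omega\coloneqq\begin{pmatrix}\eta\bJ&-M\\M^\T&\eta\bJ^{-1}\end{pmatrix}.
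\]
As $M$ is quaternionic, $\bar M=\bJ^{-1}M\bJ$, and transposing gives $M^\dagger=\bJ M^\T\bJ^{-1}$. By the Schur complement formula,
\[
\det\Omega=\det(\eta\bJ)\det\bigl(\eta\bJ^{-1}+\eta^{-1}M^\T\bJ^{-1}M\bigr)=\det\bigl(\eta^2\I+M^\dagger M\bigr)=\det\bigl(\eta^2\I+MM^\dagger\bigr)>0.
\]
This proves~\eqref{eq:trace} up to sign. To fix the sign, replace every $B_k$ by $tB_k$ with $t\in[0,1]$. The trace is continuous in $t$ and its square is always positive, so it is real and of constant sign. At $t=0$ we have $\Gamma(0)=|\vac\rangle\langle\vac|$, and the trace equals $\|e^{\eta\Delta^\dagger}|\vac\rangle\|^{2K}>0$.
\end{proof}

Let $M_s$ be the fermion matrix of $B_1(s_1),\dots,B_K(s_K)$, and define $\Phi$ and $\pi_x$ by~\eqref{eq:Phi}. Equations~\eqref{eq:HS} and~\eqref{eq:trace} give
\begin{align}\label{eq:Phi-T}
\Phi(\eta^2)=\Tr T^m.
\end{align}
Moreover $\|M_s\|\le3$, so for every $s$ and every $x>0$,
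\begin{align}\label{eq:range}
x^d\le W\bigl(x\I+M_sM_s^\dagger\bigr)\le(x+9)^d.
\end{align}

\subsection{Single-flip Markov chain}\label{sec:chain}

Let $s^k$ denote $s$ with spin $k$ flipped. The \emph{heat-bath chain} for a positive distribution $\pi$ on $\{\pm1\}^K$ picks $k\in[K]$ uniformly and moves from $s$ to $s^k$ with probability $\pi(s^k)/(\pi(s)+\pi(s^k))$. For $\pi=\pi_x$, a step requires two determinants of size $2d$.

We now isolate how $M_sM_s^\dagger$ depends on each spin. Let $\xi_k\in\C^{2d}$ equal $v_{i(k)}$ in block $k+1$, taken cyclically, and vanish in all other blocks. The projectors $X(\xi_k)$ live on different blocks, so $Q\coloneqq\I-\sum_kX(\xi_k)$ is also a projector. By~\eqref{eq:B} and~\eqref{eq:M},
\[
M_s=M_0+\sum_ks_k\,G_kX(\xi_k)
\]
for quaternionic matrices $M_0$ and $G_k$ that do not depend on $s$. Thus $M_sQ=M_0Q$, and the vector $b_k(s_k)\coloneqq M_s\xi_k$ depends on $s_k$ alone and has norm at most $3$. Inserting $\I=Q+\sum_kX(\xi_k)$ between $M_s$ and $M_s^\dagger$ yields
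\begin{align}\label{eq:split}
x\I+M_sM_s^\dagger=A_0+\sum_{k=1}^KX\bigl(b_k(s_k)\bigr),\qquad A_0\coloneqq x\I+M_0QM_0^\dagger\succeq x\I.
\end{align}
By Proposition~\ref{prop:gap} below, the heat-bath chain for $\pi_x$ therefore has spectral gap $\gamma\ge1/(K(1+9/x))$.

The transition matrix is an average of orthogonal projections in $L^2(\pi_x)$, so its eigenvalues are nonnegative. For such a chain, $\lceil\gamma^{-1}\log(1/(\alpha\pi_{\min}))\rceil$ steps from any starting state reach total variation distance at most $\alpha$, where $\pi_{\min}$ is the smallest stationary probability~\cite[Theorem~12.4]{LP17}. By~\eqref{eq:range}, $\pi_{\min}\ge2^{-K}(1+9/x)^{-d}$. So for every $x\ge\eta^2$, we can sample from $\pi_x$ within distance $\alpha$ in $\poly(d,1/\eta,\log(1/\alpha))$ steps.

\subsection{Estimating the partition function}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
We use the usual product estimator~\cite{JVV86}. Let $x_j\coloneqq\eta^2(1+1/d)^j$, and let $\ell$ be the first index with $x_\ell\ge72d/\varepsilon$, so that $\ell=O(d\log(2d/\varepsilon))$. By~\eqref{eq:range},
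\begin{align}\label{eq:top}
1\le\Phi(x_\ell)/x_\ell^d\le e^{\varepsilon/8}.
\end{align}
For $0\le j<\ell$,
\begin{align}
\rho_j\coloneqq\frac{\Phi(x_{j+1})}{\Phi(x_j)}=\E_{s\sim\pi_{x_j}}\left[\frac{W(x_{j+1}\I+M_sM_s^\dagger)}{W(x_j\I+M_sM_s^\dagger)}\right].
\end{align}
The quantity in brackets lies in $[1,e]$, because each of the $2d$ eigenvalues grows by a factor between $1$ and $1+1/d$.

Put $\alpha\coloneqq\varepsilon/(16\ell)$. Let $\hat\rho_j$ be the average of this quantity over $O(\alpha^{-2}\log(2\ell))$ independent samples, each within total variation distance $\alpha/2$ of $\pi_{x_j}$. Its bias is at most $\alpha$. By Hoeffding's inequality and a union bound, with probability at least $7/8$ we have $|\hat\rho_j-\rho_j|\le2\alpha$ for all $j$. Both numbers are at least $1$, so their logarithms also differ by at most $2\alpha$. Output
\[
\hat\cZ\coloneqq x_\ell^d\Big/\prod_{j<\ell}\hat\rho_j.
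\]
Since $\Phi(\eta^2)=\Phi(x_\ell)/\prod_j\rho_j$, the bound~\eqref{eq:top} gives $|\log\hat\cZ-\log\Phi(\eta^2)|\le\varepsilon/8+2\alpha\ell=\varepsilon/4$. By~\eqref{eq:Phi-T} and Lemma~\ref{lem:trotter}, $|\log\Phi(\eta^2)-\log\cZ|\le\varepsilon/3$. The sum $7\varepsilon/12$ is less than $\varepsilon\log2\le\log(1+\varepsilon)$, so $|\hat\cZ-\cZ|\le\varepsilon\cZ$.

By~\eqref{eq:parameters}, $d$ and $1/\eta$ are polynomial in $N$, $r$, $\beta\Lambda$ and $1/\varepsilon$, and hence so is the running time. Every determinant that we evaluate is of a matrix with spectrum in $[\eta^2,x_\ell+9]$. Polynomially many bits of precision therefore keep the rounding errors within the slack left above, in both accuracy and success probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
If $\beta\Lambda^2\ge\varepsilon$, apply Theorem~\ref{thm:Z} with relative error $\frac12\min\{1,\beta\varepsilon\}$, which determines $F_\beta$ within $\varepsilon$. The time is polynomial because $1/(\beta\varepsilon)\le\Lambda^2/\varepsilon^2$. If $\beta\Lambda^2<\varepsilon$, note that $\partial_\beta^2\log\cZ$ is an energy variance and lies in $[0,\Lambda^2]$. Taylor expansion at $\beta=0$ then shows that $F_\beta$ is within $\beta\Lambda^2/2$ of $-2N\beta^{-1}\log2+\frac12\Tr h-\frac14\sum_iU_i$. Finally, $0\le E_0-F_\beta\le2N\beta^{-1}\log2$, so estimating $F_\beta$ within $\varepsilon/2$ at $\beta=4N/\varepsilon$ gives $E_0$ within $\varepsilon$.
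\end{proof}

\section{Fast mixing of the Markov chain}\label{sec:mixing}

It remains to prove the gap bound used in Section~\ref{sec:chain}. It holds for arbitrary vectors and relies only on Lemma~\ref{lem:update}.

\begin{proposition}\label{prop:gap}
Let $A_0\succeq x\I$ be quaternionic with $x>0$, and let $b_k(\pm1)$, for $k\in[K]$, be vectors of squared norm at most $\kappa$. On $\{\pm1\}^K$, define
\[
A(s)\coloneqq A_0+\sum_{k=1}^KX\bigl(b_k(s_k)\bigr),\qquad\pi(s)\propto W(A(s)).
\]
Then the heat-bath chain for $\pi$ has spectral gap at least $1/(K(1+\kappa/x))$.
\end{proposition}

\begin{proof}
All expectations are over $s\sim\pi$. Write $b_k'\coloneqq b_k(-s_k)$ for the vector that spin $k$ did not choose, and for $j\ne k$ set
\[
c_k(s)\coloneqq\frac{W\bigl(A(s)+X(b_k')\bigr)}{W(A(s))},\qquad c_{jk}(s)\coloneqq\frac{W\bigl(A(s)+X(b_j')+X(b_k')\bigr)}{W(A(s))}>0.
\]
The matrix $A(s)+X(b_k')$ contains both summands of spin $k$. Hence $\pi(s)c_k(s)$ does not depend on $s_k$. In the same way, $\pi(s)c_{jk}(s)$ depends on neither $s_j$ nor $s_k$. With the Hermitian matrices $Y_k\coloneqq X(A(s)^{-1/2}b_k')$, Lemma~\ref{lem:update} gives $1\le c_k\le1+\kappa/x$ and
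\begin{align}\label{eq:gram}
c_jc_k=c_{jk}+\tfrac12\Tr(Y_jY_k)\quad(j\ne k),\qquad c_k^2=(2c_k-1)+\tfrac12\Tr Y_k^2.
\end{align}

For a real function $f$, let $D_kf(s)\coloneqq f(s)-f(s^k)$ and $Lf\coloneqq\sum_kc_kD_kf$. Thus $-L$ generates the process that flips spin $k$ at rate $c_k$. Since $\pi c_k$ does not depend on $s_k$,
\begin{align}\label{eq:dirichlet}
\E[g\,Lf]=\frac12\sum_k\E[c_k\,D_kg\,D_kf].
\end{align}
So $L$ is self-adjoint and positive semidefinite, and its kernel consists of the constants. Squaring $Lf$ and substituting~\eqref{eq:gram} gives the pointwise identity
\begin{align}\label{eq:sos}
(Lf)^2=\sum_{j\ne k}c_{jk}\,D_jf\,D_kf+\frac12\Tr\biggl[\Bigl(\sum_k(D_kf)\,Y_k\Bigr)^2\biggr]+\sum_k(2c_k-1)(D_kf)^2.
\end{align}

The middle term is nonnegative. Each summand of the first term has nonnegative expectation. Indeed, $\pi c_{jk}$ is constant on each square $\{s,s^j,s^k,s^{jk}\}$, where $s^{jk}\coloneqq(s^j)^k$, and the sum of $D_jf\,D_kf$ over the four corners of this square is
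\[
\bigl(f(s)-f(s^j)-f(s^k)+f(s^{jk})\bigr)^2.
\]
In the last term, $2c_k-1\ge c_k$. Taking expectations in~\eqref{eq:sos} and using~\eqref{eq:dirichlet}, we obtain
\[
\E[(Lf)^2]\ge\sum_k\E[c_k(D_kf)^2]=2\,\E[f\,Lf].
\]
Applied to eigenfunctions, this shows that every nonzero eigenvalue of $L$ is at least $2$. Hence $\E[f\,Lf]\ge2\Var f$ for all $f$.

Finally, since $\pi(s)c_k(s)=\pi(s^k)c_k(s^k)$, the heat-bath chain moves from $s$ to $s^k$ with probability
\[
\frac1K\cdot\frac{c_k(s)}{c_k(s)+c_k(s^k)}\ge\frac{c_k(s)}{2K(1+\kappa/x)}.
\]
Its Dirichlet form at $f$ is therefore at least $\E[f\,Lf]/(2K(1+\kappa/x))\ge\Var f/(K(1+\kappa/x))$.
\end{proof}

\end{document}
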